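\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern,amsmath,amssymb,amsthm,enumerate}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\gG}{\mathbf{G}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\Gad}{\gG^{\mathrm{ad}}}
\newcommand{\Tad}{\gT^{\mathrm{ad}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hF}{h_{\mathrm{F}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lemma}{Lemma}[section]
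\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{Heights of special points on birational models of Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a line bundle of degree zero on a birational model of a Shimura variety. We prove that, outside finitely many proper special subvarieties, the $M$-height of a special point is negligible compared with its Baily--Borel height, provided that the point is split at a fixed prime. This gives an analogue of the Bugeaud--Corvaja--Zannier gcd theorem for special points of every Shimura variety, and an asymptotic formula for the heights of CM values of modular functions. In Hodge type the bound is uniform in the prime, and under the Generalised Riemann Hypothesis its additive error is doubly logarithmic in the discriminant.
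\end{abstract}

\section{Introduction}

This paper shows that, to leading order, the height of a special point with respect to a line bundle on any birational model of a Shimura variety depends only on the degree of the line bundle.

Daw and Orr \cite{DO} bounded the heights of pre-special points in the Hermitian symmetric domain. The remaining step in the proof of the Andr\'e--Oort conjecture turned on the heights of the special points themselves \cite{Tsi,BSY,PST}, taken with respect to automorphic line bundles. These heights do not determine the height of the value of a modular function, nor the extent to which a special point is congruent to a given subvariety. Such quantities are heights on blow-ups, and our main theorem controls all of them. The terms used in it are defined in section~\ref{ssec:defs}.

\begin{theorem}\label{main}
Let $S$ be a connected Shimura variety and let $h\geq 1$ be a logarithmic Weil height on its Baily--Borel compactification $S^*$. Let $M$ be a line bundle of degree zero on a model of $S$. Let $\ell$ be a prime and let $\varepsilon>0$.

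There are a constant $C$ and a finite union $Z$ of proper special subvarieties of $S$ such that every special point $x\notin Z$ which is split at $\ell$ satisfies
\[ \abs{h_M(x)}\leq \varepsilon\,h(x)+C. \]
\end{theorem}

Suppose for example that the symmetric domain is irreducible of dimension $n$, and let $L$ be the line bundle defining $h$. The theorem then says that, for an arbitrary line bundle $M$ on an arbitrary model,
\[ h_M(x)=\frac{M\cdot L^{n-1}}{L^n}\,h(x) \]
up to an error of at most $\varepsilon h(x)+C$. On a curve this is a classical property of all algebraic points. In higher dimension it is false for general Zariski dense sets of points.

In the following corollaries, $\ell$ and $\varepsilon$ are fixed and $C$ is independent of the point. By \textbf{almost all} special points we mean all special points which are split at $\ell$ and lie outside a finite union of proper special subvarieties.

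The height $h_B(x)$ relative to a closed subscheme $B$ is the logarithmic greatest common divisor, over all places, of the values at $x$ of the equations of $B$ (see \cite{Sil}).

\begin{corollary}\label{gcd}
Let $B\subset S^*$ be a closed subscheme of codimension at least $2$, defined over $\Qbar$. Then $h_B(x)\leq\varepsilon h(x)+C$ for almost all special points $x$.
\end{corollary}

We also write $h$ for the Weil height on projective space, and $\hF$ for the stable Faltings height.

\begin{corollary}\label{examples}
\begin{enumerate}[(i)]
\item Let $P,Q\in\Qbar[X_1,\dotsc,X_n]$ be coprime and let $d_i$ be the larger of their degrees in $X_i$. Almost all $n$-tuples of singular moduli satisfy
\[ \Bigl\lvert h\Bigl(\frac PQ(j_1,\dotsc,j_n)\Bigr)-\sum_i d_i\,h(j_i)\Bigr\rvert\leq\varepsilon\sum_i h(j_i)+C. \]
\item Let $g\geq2$. Let $F_1,F_2$ be Siegel modular forms of degree $g$, level one and weight $w$ over $\Qbar$, whose divisors have no common component. Almost all special points $x\in\cA_g$ satisfy
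\[ \Bigl\lvert h\Bigl(\frac{F_1}{F_2}(x)\Bigr)-w\,\hF(x)\Bigr\rvert\leq\varepsilon\abs{\hF(x)}+C. \]
\item For a curve with semistable reduction over a number field $F$, let $\delta_v$ be the number of singular points in the geometric fibre at $v$ of its minimal regular model. For almost all special points $x\in\cA_3$ which are Jacobians of smooth curves,
\[ \frac1{[F:\bQ]}\sum_{v\nmid\infty}\delta_v\log \mathrm{N}v\leq\varepsilon\abs{\hF(x)}+C. \]
\end{enumerate}
\end{corollary}

Thus the height of $j_1+j_2$ is asymptotically $h(j_1)+h(j_2)$. Part (iii) contrasts with genus $2$, where Habegger and Pazuki \cite{HP} use the growth of the Faltings height to force bad reduction of CM curves.

\subsection{Unlikely intersections over the integers}

The Andr\'e--Oort conjecture describes when special points can lie on a subvariety. Its generalisation, the Zilber--Pink conjecture, has seen much recent progress (see \cite{Pil,Pap}). Both concern intersections in characteristic zero. In an integral model, a special point becomes a curve, and this curve is unlikely to meet a subscheme of codimension $2$ even in the special fibres. Corollary~\ref{gcd} says that these intersections account for a vanishing proportion of the height.

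For tori, the corresponding statement about finitely generated groups is the theorem of Bugeaud, Corvaja and Zannier \cite{BCZ}, as extended by Corvaja and Zannier \cite{CZ} and by Levin \cite{Lev}. Silverman \cite{Sil} interpreted such bounds as cases of Vojta's conjecture for blow-ups.

\subsection{Models, degrees and split points}\label{ssec:defs}

Let $(\gG,X)$ be a Shimura datum \cite{Del}, let $X^+$ be a connected component of $X$ and let $K\subset\gG(\bA_f)$ be a neat compact open subgroup. Let $S=\Gamma\backslash X^+$ be the component of $\mathrm{Sh}_K(\gG,X)$ consisting of the points $[z,1]$ with $z\in X^+$, where $\Gamma\subset\Gad(\bQ)^+$. Put $n=\dim S$. Results at levels which are not neat follow by pulling back to a finite cover. We embed $S^*$ in projective space by a power $L$ of its canonical bundle, and use $L$ to define $h$ and the degrees of subvarieties.

A \textbf{model} of $S$ is a smooth projective variety $Y$ over $\Qbar$ with a birational morphism to a smooth projective toroidal compactification $\bar S$, such that the pre-image of the boundary is a normal crossings divisor. Every rational map from $S$ to a projective variety becomes a morphism on some model.

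An invariant K\"ahler form $\omega$ on $X^+$ is a positive combination of the Bergman forms of the irreducible factors. It defines a nef class $[\omega]$ on each model (see section~\ref{ssec:notation}). A line bundle $M$ on a model has \textbf{degree zero} if $M\cdot[\omega]^{n-1}=0$ for all such $\omega$.

Let $\gG_i$ be the $\bQ$-simple factors of $\Gad$. Fix $K$-stable lattices $\Lambda_i\subset\Lie\gG_i$ and put $\Lambda=\bigoplus\Lambda_i$. Let $x=[\tilde x,1]$ be a special point, let $\gT$ be the Mumford--Tate torus of $\tilde x$, and let $\Tad$ be its image in $\Gad$. We say that $x$ is \textbf{split at $\ell$} if $\Tad$ splits over $\bQ_\ell$ and $\Lambda\otimes\bZ_\ell$ is the direct sum of its weight spaces.

As in \cite{DO}, let $R_x$ be the centre of the endomorphism ring of the $\bZ$-Hodge structure which $\tilde x$ defines on $\Lambda$, and put $\Delta_x=\abs{\disc R_x}$. Then $x$ is split at every prime $\ell\nmid\Delta_x$ which splits completely in $R_x\otimes\bQ$. In particular every special point is split at infinitely many primes. A tuple of singular moduli is split at $\ell$ if $\ell$ splits in each of the quadratic fields and divides none of the conductors.

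\subsection{The uniform bound and minor remarks}

In Hodge type we can let the prime vary with the point. Let $E$ be a number field, containing the reflex field, over which $S$, $L$, the model and $M$ are defined.

\begin{theorem}\label{uniform}
Suppose that $S$ is of Hodge type. Let $M$ be a line bundle of degree zero on a model of $S$ and let $\varepsilon>0$. There is a constant $C$ such that:

For every special point $x\in S$ and every prime $\ell$ at which $x$ is split, at least one of the following holds.
\begin{enumerate}[(a)]
\item $\abs{h_M(x)}\leq\varepsilon\,h(x)+C\log\ell$.
\item $x$ lies in a proper special subvariety whose conjugates over $E$ have total degree at most $\ell^C$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{grh}
In the setting of Theorem~\ref{uniform}, assume the Generalised Riemann Hypothesis (GRH) for CM fields. There is a constant $C$ such that every special point $x$ either satisfies
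\[ \abs{h_M(x)}\leq\varepsilon\,h(x)+C\log\log(3\Delta_x) \]
or lies in a proper special subvariety of degree at most $(\log 3\Delta_x)^C$. Among the special points which lie in no special subvariety of dimension strictly between $0$ and $n$, all but finitely many satisfy the inequality.
\end{corollary}

For comparison, $h(x)$ is expected to have order $\log\Delta_x$; see \cite{Col} for lower bounds of this order.

Theorems~\ref{main} and~\ref{uniform} are unconditional, but we do not succeed in removing the split prime. Theorem~\ref{uniform} is informative only when $\ell$ is smaller than a small power of $\Delta_x$, and the role of the GRH is to supply such a prime.

\subsection{Comparison with earlier work}

The results of \cite{BCZ,CZ,Lev} rest on the Subspace Theorem, which concerns points over a fixed number field. Special points have unbounded degree, so a different argument is needed. Other questions about congruences between special points and subvarieties, in products of modular curves, are studied by Richard \cite{Ric} and by Campagna and Dill \cite{CD}.

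We use the split prime as Edixhoven and Yafaev do \cite{EY}, to place several Galois conjugates of $x$ on one Hecke correspondence. The passage from a big line bundle to a bound for a gcd is standard. It has been applied to the iterates of a rational map by Matsuzawa \cite{Mat}. The main new step is Proposition~\ref{big}: an average of many Hecke translates of a line bundle of degree zero becomes big after adding a small ample class. The linearity argument in section~\ref{sec:special} is in the spirit of Moonen \cite{Moo} and Yafaev \cite{Yaf}.

\subsection{Outline of paper}

Theorem~\ref{main} and its corollaries are proved in section~\ref{sec:split}. The proof uses a height inequality for big line bundles which is uniform in the variety. This inequality has nothing to do with Shimura varieties and is proved in section~\ref{sec:heights}. In section~\ref{sec:special} we pass from exceptional hypersurfaces to special subvarieties of polynomially bounded degree, and deduce Theorem~\ref{uniform} and Corollary~\ref{grh}.

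\section{Height bound in terms of a split prime}\label{sec:split}

Let $Y$ be the model which carries $M$. In this section we choose $k$ Galois conjugates $x_1,\dotsc,x_k$ of $x$ which are Hecke translates of one another. The point $(x_1,\dotsc,x_k)$ lies on a subvariety $W\subset Y^k$ of dimension $n$, however large $k$ is. Its height with respect to the average of the $k$ pull-backs of $M$ is $h_M(x)$, because conjugate points have the same height.

On the other hand, the curvature form of this average is small on most of $W$, by a law of large numbers. We show that the rest of $W$ carries little Monge--Amp\`ere mass, and then apply the holomorphic Morse inequalities.

\subsection{Notation}\label{ssec:notation}

We write line bundles additively. Choose very ample line bundles $N_1,N_2$ on $Y$, defined over $E$, with $M=N_2-N_1$. Let $h_1,h_2\geq0$ be the heights given by projective embeddings over $E$, and take $h_M=h_2-h_1$. These heights and $h$ are invariant under $\Gal(\Qbar/E)$.

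Since $L$ is big on $Y$, there is a dense open subset $Y_0\subset Y$, defined over $E$ and identified with an open subset of $S$, on which
\begin{equation}\label{eq:compare}
h_1+h_2\leq C_0\,h.
\end{equation}
In this section and in section~\ref{sec:special}, the letter $C$ denotes constants which are independent of $x$ and $\ell$. Their values may change from one occurrence to the next.

We use the following consequences of Mumford's theory of good metrics (\cite{Mum} Theorems 1.4 and 3.1 and Proposition 3.4; see also \cite{Kol} section 5). Let $Y'\to\bar S$ be a generically finite surjective morphism from a smooth projective variety, such that the pre-image of the boundary is a normal crossings divisor. Each invariant K\"ahler form $\omega$ has a nef class $[\omega]$ on $Y'$, which is linear in $\omega$ and compatible with pull-back. For every smooth closed form $\beta$ of type $(n-j,n-j)$, the form $\beta\wedge\omega^j$ is integrable, with integral $[\beta]\cdot[\omega]^j$. Moreover $L=[\omega_L]$ for one such form $\omega_L$, and the degree of a subvariety $V\subset S$ is $\int_V\omega_L^{\dim V}$.

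Put $\cG=\Gad(\bR)^+$. Quotients of $\cG$ by lattices carry their invariant probability measures. For $\gamma\in\Gad(\bQ)^+$, let $d_i$ be the least positive integer with $d_i\Ad(\gamma)\Lambda_i\subset\Lambda_i$, and put $\den(\gamma)=\min_i d_i$. A tuple $(\gamma_1,\dotsc,\gamma_k)$ in $\Gad(\bQ)^+$ is \textbf{$d$-separated} if $\gamma_1=1$ and $\den(\gamma_i\gamma_j^{-1})\geq d$ for all $i\neq j$.

Given such a tuple, put $\Gamma'=\bigcap_i\gamma_i^{-1}\Gamma\gamma_i$. The maps
\[ \pi_i\colon\Gamma'\backslash X^+\to S,\qquad z\mapsto\gamma_iz, \]
are finite \'etale. Let $W\subset Y^k$ be the closure of the image of the rational map $(\pi_1,\dotsc,\pi_k)$. This map is birational onto $W$, since a very general point of $X^+$ has trivial stabiliser in $\Gad(\bQ)^+$. Tuples of special points are dense in $W$, so $W$ is defined over $\Qbar$. For $j=1,2$, let $\cN_j$ be the restriction to $W$ of the sum of the $k$ pull-backs of $N_j$.

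\subsection{A law of large numbers}

\begin{lemma}\label{lln}
Let $F\in L^1(\Gamma\backslash\cG)$ and $\eta>0$. If $k$ and $d$ are large enough, then every $d$-separated $k$-tuple satisfies
\[ \int_{\Gamma'\backslash\cG}\Bigl\lvert\frac1k\sum_{i=1}^kF(\gamma_ig)-\int F\Bigr\rvert\,dg\leq\eta. \]
\end{lemma}

\begin{proof}
We first show that, for $F_1,F_2\in L^2(\Gamma\backslash\cG)$,
\begin{equation}\label{eq:mixing}
\int F_1(g)F_2(\gamma g)\,dg\longrightarrow\int F_1\int F_2\qquad\text{as }\den(\gamma)\to\infty.
\end{equation}
The left-hand side may be computed on any finite cover on which the integrand is defined. We may therefore replace $\Gamma$ by $\prod_i(\Gamma\cap\gG_i(\bQ))$. Both sides are bilinear forms of norm at most $1$, so it suffices to consider products of functions on the factors. This reduces us to the case in which $\Gad$ is $\bQ$-simple and $F_1,F_2$ are continuous with compact support.

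In this case \eqref{eq:mixing} is the equidistribution of Hecke points, which holds whenever $\deg\gamma=[\Gamma:\Gamma\cap\gamma^{-1}\Gamma\gamma]$ tends to infinity (\cite{EO}; see also \cite{COU}). Now $\Gamma$ has finitely many subgroups of given index, and each has finite index in its normaliser in $\cG$. Since $\gamma$ conjugates one subgroup of index $\deg\gamma$ to another, the elements of bounded degree lie in finitely many cosets of $\Gamma$. Hence $\den(\gamma)\to\infty$ implies $\deg\gamma\to\infty$, and \eqref{eq:mixing} follows.

Each map $g\mapsto\gamma_ig$ from $\Gamma'\backslash\cG$ to $\Gamma\backslash\cG$ preserves the measure. By approximation in $L^1$, we may thus assume that $F$ is real, bounded and of mean zero. The square of the $L^2$-norm of $\frac1k\sum_iF(\gamma_ig)$ is then at most
\[ \frac{\lVert F\rVert_2^2}{k}+\max_{i\neq j}\Bigl\lvert\int F(g)F(\gamma_i\gamma_j^{-1}g)\,dg\Bigr\rvert, \]
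which is small by \eqref{eq:mixing}.
\end{proof}

\subsection{A big line bundle on the Hecke correspondence}

The \textbf{volume} of a line bundle $N$ on an $n$-dimensional projective variety is $\vol(N)=\lim_m n!\,h^0(mN)/m^n$, computed on a resolution of singularities (see \cite{Laz} sections 2.2.C and 11.4).

\begin{proposition}\label{big}
For every positive integer $q$, there exist $k$, $d$ and $c>0$ such that every $d$-separated $k$-tuple satisfies
\[ \vol\bigl((q+1)\cN_1-q\cN_2\bigr)\geq c\,(\cN_1+\cN_2)^n. \]
Furthermore $(\cN_1+\cN_2)^n\leq C[\Gamma:\Gamma']$, with $C$ independent of the tuple.
\end{proposition}

\begin{proof}
Choose K\"ahler forms $\theta_1,\theta_2$ on $Y$ representing $N_1,N_2$. Regard them as $\Gamma$-invariant forms defined almost everywhere on $X^+$. Fix $o\in X^+$ and put $F_j(g)=(g^*\theta_j)_o$. This is a function on $\Gamma\backslash\cG$ with values in the positive Hermitian forms on the tangent space at $o$. Its trace is a constant multiple of $\theta_j\wedge\omega_L^{n-1}/\omega_L^n$, so $F_j$ is integrable.

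The mean of $F_j$ is positive definite and invariant under the stabiliser of $o$. It is therefore the value at $o$ of an invariant K\"ahler form $\bar\theta_j$. For every invariant K\"ahler form $\omega'$ we have
\begin{equation}\label{eq:mean}
\int_S\bar\theta_j\wedge\omega'^{\,n-1}=\int_S\theta_j\wedge\omega'^{\,n-1}=N_j\cdot[\omega']^{n-1}.
\end{equation}
Let $\omega_\tau$ be the Bergman forms of the irreducible factors of $X^+$, and let $n_\tau$ be the dimensions of these factors. Write $\bar\theta_2-\bar\theta_1=\sum c_\tau\omega_\tau$ and $\omega'=\sum a_\tau\omega_\tau$. Since $M$ has degree zero, \eqref{eq:mean} gives $\sum c_\tau n_\tau/a_\tau=0$ for all positive $a_\tau$. Hence $\bar\theta_1=\bar\theta_2$. We call this form $\omega$.

Let $\tilde W\to W$ be a resolution on which the pre-image of the boundary under $\pi_1$ has normal crossings. On $\tilde W$ consider the smooth semipositive forms
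\[ \Omega_j=\frac1k\sum_{i=1}^k\pi_i^*\theta_j,\qquad\Omega=\Omega_1+\Omega_2. \]
The form $\Omega_j$ represents $\cN_j/k$. Put $v=\int_{\Gamma'\backslash X^+}\omega^n=[\Gamma:\Gamma']\int_S\omega^n$. Each $\pi_i$ preserves $\omega$, so \eqref{eq:mean} gives $[\Omega]\cdot[\omega]^{n-1}=2v$. The Khovanskii--Teissier inequality for nef classes (\cite{Laz} Theorem 1.6.1) now yields
\begin{equation}\label{eq:mass}
\int_{\tilde W}\Omega^n\leq\frac{([\Omega]\cdot[\omega]^{n-1})^n}{([\omega]^n)^{n-1}}=2^nv.
\end{equation}
This proves the last assertion of the proposition.

Let $0<\eta\leq1/(4q+2)$ and let $U\subset\tilde W$ be the set on which
\[ (1-\eta)\omega\leq\Omega_j\leq(1+\eta)\omega\qquad(j=1,2). \]
We have $(g^*\Omega_j)_o=\frac1k\sum_iF_j(\gamma_ig)$. By Lemma~\ref{lln}, applied to the entries of $F_1$ and $F_2$, we can choose $k$ and $d$ so that $\int_U\omega^n\geq(1-\eta)v$ for every $d$-separated $k$-tuple. Then $\int_U\Omega^n\geq2^n(1-\eta)^{n+1}v$, and \eqref{eq:mass} gives
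\begin{equation}\label{eq:bad}
\int_{\tilde W\setminus U}\Omega^n\leq2^n\bigl(1-(1-\eta)^{n+1}\bigr)v.
\end{equation}

Put $\beta=(q+1)\Omega_1-q\Omega_2$. On $U$ we have $\beta\geq\omega/2$. Everywhere we have $-(q+1)\Omega\leq\beta\leq(q+1)\Omega$, and so $\abs{\beta^n}\leq(q+1)^n\Omega^n$.

Demailly's Morse inequality \cite{Dem} states that the volume of the class of $\beta$ is at least the integral of $\beta^n$ over the set where $\beta$ is non-degenerate and has at most one negative eigenvalue. This set contains $U$. Hence by \eqref{eq:bad},
\[ k^{-n}\vol\bigl((q+1)\cN_1-q\cN_2\bigr)\geq2^{-n}(1-\eta)v-(2q+2)^n\bigl(1-(1-\eta)^{n+1}\bigr)v. \]
If $\eta$ is small enough in terms of $n$ and $q$, the right-hand side is at least $2^{-n-1}v$. By \eqref{eq:mass} we may take $c=2^{-2n-1}$.
\end{proof}

\subsection{Galois conjugates}

Let $x=[\tilde x,1]$ be a special point which is split at $\ell$. Let $\gT$ be its Mumford--Tate torus and $\mu$ its Hodge cocharacter. Let $E_x$ be the compositum of $E$ and the field of definition of $\mu$. The degree $[E_x:\bQ]$ is bounded, because $\dim\gT$ is.

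By the reciprocity law for canonical models \cite{Del}, the conjugates of $x$ over $E_x$ have the form $[\tilde x,t']$ with $t'\in\gT(\bA_f)$. They are all split at $\ell$, since $t'$ carries $\Lambda\otimes\bZ_\ell$ to a lattice which is again the sum of its weight spaces.

\begin{lemma}\label{galois}
There exist $\sigma\in\Gal(\Qbar/E_x)$, $t\in\gT(\bQ_\ell)$ and an integer $f$ with $1\leq\abs f\leq[E:\bQ]$ such that:
\begin{enumerate}[(i)]
\item $\sigma^jx=[\tilde x,t^j]$ for all $j$, and the image of $t$ in $\Tad(\bQ_\ell)$ is $\mu(\ell)^f$.
\item For each $j$, we have $\sigma^jx=[\gamma\tilde x,1]$ for some $\gamma\in\gG(\bQ)_+\cap Kt^{-j}$.
\item If $\gamma\in\gG(\bQ)_+\cap Kt^jK$, then $\Ad(\gamma)$ and its inverse have denominator exactly $\ell^{\abs{fj}}$ on each $\Lambda_i$.
\item Suppose that $S$ is of Hodge type, and let $\gamma$ be as in (iii). For all $z\in X^+$, the abelian varieties attached to $[z,1]$ and $[\gamma z,1]$ are related by an isogeny of degree at most $\ell^{C}$, where $C$ may depend on $j$.
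\end{enumerate}
\end{lemma}

\begin{proof}
Choose a place $\lambda\mid\ell$ of $E_x$. Let $\sigma$ lift the Artin symbol of the id\`ele which is $\ell$ at $\lambda$ and $1$ elsewhere. The reciprocity law gives $\sigma^jx=[\tilde x,t^j]$, where $t^{\pm1}$ is the norm of $\mu(\ell)$ from $E_{x,\lambda}$ to $\bQ_\ell$.

The image of $\mu$ in $\Tad$ is defined over $\bQ_\ell$, and its image in $\gG^{\mathrm{ab}}$ is defined over $E$. These two images determine $\mu$, so $[E_{x,\lambda}:\bQ_\ell]\leq[E:\bQ]$. This proves (i), with $\abs f=[E_{x,\lambda}:\bQ_\ell]$.

Since $S$ is defined over $E$, the point $[\tilde x,t^j]$ lies in $S$. Thus $t^j\in\gG(\bQ)_+K$, which gives (ii). Part (iii) holds because $\mu$ grades each $\Lambda_i\otimes\bZ_\ell$ in degrees $-1,0,1$, and the degrees $\pm1$ do occur.

For (iv), the images of $t^{\pm j}$ in $\Gad$ and $\gG^{\mathrm{ab}}$ have coordinates of $\ell$-adic absolute value at most $\ell^C$. The morphism $\gG\to\Gad\times\gG^{\mathrm{ab}}$ is finite, so the matrix entries of $t^{\pm j}$ in the symplectic representation satisfy a bound of the same form. Hence $\gamma^{\pm1}$ has denominator at most $\ell^C$ on a fixed $K$-stable lattice in that representation.
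\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proposition}\label{hypersurface}
Let $\varepsilon>0$. For each prime $\ell$ there exist a real number $H_\ell$ and a homogeneous form $f_\ell$ of degree at most $\ell^C$, not identically zero on $S$, such that:

Every special point $x$ which is split at $\ell$ and has $f_\ell(x)\neq0$ lies in $Y_0$ and satisfies
\[ \abs{h_M(x)}\leq\varepsilon\,h(x)+H_\ell. \]
If $S$ is of Hodge type, we may take $H_\ell=C\log\ell$.
\end{proposition}

\begin{proof}
Since $N_1$ and $N_2$ may be interchanged, it suffices to bound $h_M$ from above. Choose an integer $q\geq3C_0/\varepsilon$, then $k$ and $d$ as in Proposition~\ref{big}, and then a positive integer $r$ with $2^r\geq d$.

Let $x\in Y_0$ be split at $\ell$. For $1\leq i\leq k$, write
\[ x_i=\sigma^{r(i-1)}x=[\gamma_i\tilde x,1] \]
as in Lemma~\ref{galois}(ii), with $\gamma_1=1$. By Lemma~\ref{galois}(iii), the image of $(\gamma_i)$ in $\Gad(\bQ)^+$ is $d$-separated. The point $w=(x_1,\dotsc,x_k)$ lies on the associated variety $W$.

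The lattices $\Ad(\gamma_i^{-1})\Lambda$ lie between $\ell^C\Lambda$ and $\ell^{-C}\Lambda$, and $\Gamma$ has finite index in the stabiliser of $\Lambda$. Hence $[\Gamma:\Gamma']\leq\ell^C$. For the same reason, as $x$ varies with $\ell$ fixed, there are at most $\ell^C$ possibilities for the cosets $\Gamma\gamma_i$, and so for $W$.

Embed $Y^k$ in $\bP^a\times\bP^b$ by Segre--Veronese maps, in such a way that $\mathcal O(1,0)$ and $\mathcal O(0,1)$ restrict to $(q+1)\cN_1$ and $q\cN_2$. The integers $a$ and $b$ do not depend on $\ell$. By Proposition~\ref{big}, $W$ has degree at most $\ell^C$, and the volume of $\mathcal O(1,-1)$ on $W$ is at least $c(q+1)^{-n}\deg W$.

Choose $H\geq1$ such that points of height at most $H$ are Zariski dense in each of the finitely many varieties $W$ attached to $\ell$. This is possible for any projective variety over $\Qbar$: take pre-images of torsion points under a finite linear projection.

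In Hodge type we can take $H=C\log\ell$. Indeed, let $[z,1]$ run over a dense set of points of bounded height in $S$. By \cite{Fal}, an isogeny changes $\hF$ by at most half the logarithm of its degree, and $h$ is comparable with $\max(1,\hF)$. So Lemma~\ref{galois}(iv) gives $h([\gamma_iz,1])\leq C\log\ell$. The resulting points of $W\cap Y_0^k$ are dense in $W$, and \eqref{eq:compare} bounds their heights.

Now apply Theorem~\ref{height} below to each $W$, with $\varepsilon=1/q$. The exceptional subset of $W$ has dimension less than $n$ and degree at most $\ell^C$, and so does its image in $S$ under $\pi_1$. We can therefore choose $f_\ell$ of degree at most $\ell^C$ which vanishes on all these images and on $S\setminus Y_0$.

Suppose that $f_\ell(x)\neq0$. Each $x_i$ is conjugate to $x$ over $E$, so the two projections of $w$ have heights $k(q+1)h_1(x)$ and $kqh_2(x)$. Theorem~\ref{height} gives
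\[ qh_2(x)\leq(q+1)h_1(x)+\frac1q\bigl((q+1)h_1(x)+qh_2(x)\bigr)+CH. \]
Hence $h_M(x)\leq\frac3q\bigl(h_1(x)+h_2(x)\bigr)+CH\leq\varepsilon h(x)+CH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the Andr\'e--Oort conjecture, proved in \cite{PST}, the special points at which $f_\ell$ vanishes lie in finitely many proper special subvarieties. The theorem now follows from Proposition~\ref{hypersurface}.
\end{proof}

\subsection{Proofs of the corollaries}

Let $D$ be an effective divisor on a model, whose image in $S^*$ has codimension at least $2$. Then $D$ has degree zero. Indeed $D\cdot L^{n-1}=0$, and for any invariant K\"ahler form $\omega$ the class $sL-[\omega]$ is nef for large $s$. Therefore
\[ 0\leq D\cdot[\omega]^{n-1}\leq s^{n-1}D\cdot L^{n-1}=0. \]

\begin{proof}[Proof of Corollary~\ref{gcd}]
Choose a model on which the pull-back of $B$ is a Cartier divisor $D$. Then $h_B=h_D+O(1)$ outside $B$, and Theorem~\ref{main} applies to $D$. The special points on $B$ itself lie in finitely many proper special subvarieties.
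\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
Suppose that two sections $s_1,s_2$ of a line bundle $N$ on $S^*$ have common zero scheme $B$. Then $h([s_1:s_2](x))=h_N(x)-h_B(x)+O(1)$, and $h_B$ is bounded below.

In (i), take the homogenisations of $P$ and $Q$ of multidegree $(d_1,\dotsc,d_n)$ on $(\bP^1)^n$. They have no common factor, so $B$ has codimension at least $2$. In (ii) the same is true because the boundary of $\cA_g^*$ has codimension $g\geq2$. Also the height attached to the Hodge bundle differs from $\hF$ by $O(\log(2+\abs{\hF}))$, by \cite{Fal}. Both parts now follow from Corollary~\ref{gcd} at a neat level.

For (iii), the Torelli map extends to a birational morphism $\overline{\mathcal M}_3\to\cA_3^*$ of coarse moduli spaces. It sends the two boundary divisors to subvarieties of dimensions $3$ and $4$, whereas $\dim\cA_3=6$. Choose a model $Y$, at a neat level, on which the inverse rational map is a morphism. The boundary of $\overline{\mathcal M}_3$ pulls back to a $\bQ$-divisor $D$ of degree zero on $Y$. The sum in (iii) is the contribution of the finite places to the height relative to the boundary, and the archimedean contribution is bounded below. So the sum is at most $h_D(x)+O(1)$, and Theorem~\ref{main} applies.
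\end{proof}

\section{Heights on varieties of large degree}\label{sec:heights}

A height attached to a big line bundle is bounded below outside a proper closed subset. This is all that is needed when $\ell$ is fixed. When $\ell$ varies, we must also control the lower bound and the degree of the closed subset.

For $w=(w',w'')\in(\bP^a\times\bP^b)(\Qbar)$, put $h(w)=h(w')+h(w'')$. Degrees in this section are taken with respect to $\mathcal O(1,1)$.

\begin{theorem}\label{height}
For all positive integers $a,b,n$ and all $c,\varepsilon\in(0,1]$, there is a constant $C$ such that:

Let $W\subset\bP^a\times\bP^b$ be an irreducible variety over $\Qbar$ of dimension $n$, and put $V=\max(2,\deg W)$. Suppose that $\mathcal O(1,-1)|_W$ has volume at least $c\deg W$, and that the points of height at most $H$ are Zariski dense in $W$, where $H\geq1$. Then there is a bihomogeneous form of degree at most $V^C$, not identically zero on $W$, such that every $w\in W(\Qbar)$ outside its zero set satisfies
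\[ h(w'')\leq h(w')+\varepsilon\,h(w)+CH. \]
\end{theorem}

We construct an auxiliary function of very large degree $m$, over which we have no control. If it vanishes at $w$ to order at most a small multiple of $m$, we obtain the inequality by differentiating. The remaining points are handled by the following theorem of Waldschmidt and Skoda \cite{Wal,Sko}, whose conclusion does not involve $m$.

\begin{lemma}\label{skoda}
Suppose that a non-zero polynomial of degree $d$ vanishes to order at least $j>0$ at every point of a set $\Sigma\subset\bC^n$. Then $\Sigma$ lies on a hypersurface of degree at most $nd/j$.
\end{lemma}

The lemma is usually stated for finite sets. The general case follows because the polynomials of bounded degree form a space of finite dimension.

In the rest of this section, $C_1,C_2,\dotsc$ depend only on $a,b,n,c$. The integer $m$ is taken to be sufficiently large in terms of $W$ and $\varepsilon$.

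\subsection{An auxiliary function}

Let $x_0,\dotsc,x_a$ and $y_0,\dotsc,y_b$ be the coordinates, numbered so that $x_0y_0$ is not identically zero on $W$. Let $A=\bigoplus A_{i,j}$ be the bihomogeneous coordinate ring of $W$.

\begin{lemma}\label{auxiliary}
There is an integer $e$, depending only on $W$, with the following property. For all large $m$ there are forms $F_0,\dotsc,F_b$ of bidegree $(m+e,e)$ such that $F_0\neq0$ in $A$,
\begin{equation}\label{eq:system}
F_i\,y_0^m=F_0\,y_i^m\quad\text{in }A\qquad(1\leq i\leq b),
\end{equation}
and the vector of all their coefficients has height at most $C_1mH$.
\end{lemma}

\begin{proof}
Let $\tilde W\to W$ be a resolution. The ring $\tilde A=\bigoplus_{i,j\geq0}H^0(\tilde W,\mathcal O(i,j))$ is finite over $A$ and has the same field of fractions. Hence $g\tilde A\subset A$ for some $e$ and some non-zero $g\in A_{e,e}$.

Choose a basis of $A_{m+e,e}$ consisting of $R$ monomials. We have
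\[ R\leq\dim A_{m+e,m+e}\leq2\deg W\cdot m^n/n!. \]
Regard \eqref{eq:system} as a linear system in $(b+1)R$ unknowns. Each $s\in H^0(\tilde W,\mathcal O(m,-m))$ gives a solution $F_i=gsy_i^m$. By the hypothesis on the volume, the space of solutions has dimension at least $cR/4$.

The system is equivalent to the equations obtained by evaluating it at the points of height at most $H$. Each of these equations has height at most $(m+e)H+O(\log m)$, and at most $(b+1)R$ of them are needed. So the space of solutions has height at most $2(b+1)RmH$.

This space is defined over a number field independent of $m$. By Siegel's lemma \cite{BV}, it contains a non-zero vector whose height is at most the height of the space divided by its dimension, plus a constant depending on that field. This is at most $C_1mH$. Finally, $F_0=0$ in $A$ would force every $F_i$ to be zero.
\end{proof}

\subsection{Local expansions}

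Let $z_1,\dotsc,z_{a+b}$ be the affine coordinates $x_i/x_0$ and $y_j/y_0$, ordered so that $z_1,\dotsc,z_n$ are algebraically independent on $W$. For $i>n$, let $P_i(z_1,\dotsc,z_n,z_i)$ be the irreducible relation which holds on $W$.

The $z_i$ are ratios of Segre coordinates with the common denominator $x_0y_0$, so $\deg P_i\leq V$. Up to a scalar, $P_i$ is the only non-zero polynomial of degree at most $\deg P_i$ in these variables which vanishes at the points of height at most $H$ with $x_0y_0\neq0$. By Cramer's rule, its height is at most $V^{C_2}H$.

Let $W_0\subset W$ be the open set on which $x_0y_0\prod_{i>n}\partial P_i/\partial z_i\neq0$. The map $p=(z_1,\dotsc,z_n)\colon W_0\to\bA^n$ is \'etale. Near $w\in W_0(\Qbar)$ we expand functions in the local parameters $u_j=z_j-z_j(w)$, $1\leq j\leq n$. We dehomogenise the $F_i$ by setting $x_0=y_0=1$.

\begin{lemma}\label{taylor}
Let $w\in W_0(\Qbar)$, and suppose that $F_0$ vanishes on $W_0$ to order exactly $j\leq m$ at $w$. Then
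\[ m\,h(w'')\leq m\,h(w')+e\,h(w)+jV^{C_3}\bigl(h(w)+H\bigr)+C_4mH. \]
\end{lemma}

\begin{proof}
For $i>n$ put $\zeta=z_i-z_i(w)$. Dividing $P_i$ by $(\partial P_i/\partial z_i)(w)$ gives an equation
\[ \zeta=\sum c_{\nu,s}\,u^\nu\zeta^s \]
in which the terms $(\nu,s)=(0,0)$ and $(0,1)$ are absent. For a place $v$, let $A_v$ be the maximum of $1$ and of all $\abs{c_{\nu,s}}_v$, for all $i$.

We solve these equations recursively. At a finite place, the coefficient of $u^\nu$ in $\zeta$ has absolute value at most $A_v^{2\abs\nu-1}$, by induction on $\abs\nu\geq1$. At an infinite place, the method of majorants gives the bound $(C_5A_v)^{2\abs\nu}$. Thus the non-constant coefficients of all the $z_i$ are bounded by $B_v^{\abs\nu}$, where $B_v=A_v^2$ or $(C_5A_v)^2$ respectively. By the bounds for the degrees and heights of the $P_i$, the normalised sum of the $\log B_v$ is at most $V^{C_3}(h(w)+H)$.

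Choose $\nu$ with $\abs\nu=j$ such that $u^\nu$ occurs in $F_0$, and let $\phi_i$ be the coefficient of $u^\nu$ in $F_i$. Each monomial of $F_i$ is a product of at most $m+2e$ of the above series. Its coefficient of $u^\nu$ is a sum of at most $2^{n(m+2e)+j}$ products of coefficients. Summing over all places, and using Lemma~\ref{auxiliary}, we get
\[ h([\phi_0:\dotsb:\phi_b])\leq(m+e)h(w')+e\,h(w'')+jV^{C_3}\bigl(h(w)+H\bigr)+C_4mH. \]
Since $F_i=F_0y_i^m$ and $F_0$ has no terms of order less than $j$, we have $\phi_i=\phi_0\,y_i(w)^m$. The left-hand side is therefore $m\,h(w'')$.
\end{proof}

\subsection{Proof of Theorem~\ref{height}}

Put $\delta=\varepsilon V^{-C_3}/2$ and take $m\geq2e/\varepsilon$. By Lemma~\ref{taylor}, the required inequality holds at every point of $W_0$ at which $F_0$ vanishes to order at most $\delta m$. Let $\Sigma$ be the set of the remaining points of $W_0(\Qbar)$.

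The divisor of $F_0$ on $W_0$ has degree at most $(m+e)V\leq2mV$. Since $p$ is a linear projection, its push-forward is the divisor of a polynomial of degree at most $2mV$ on $\bA^n$. The pull-back of this polynomial is divisible by $F_0$. As $p$ is \'etale, the polynomial vanishes to order greater than $\delta m$ on $p(\Sigma)$.

By Lemma~\ref{skoda}, some non-zero polynomial $Q(z_1,\dotsc,z_n)$ of degree at most $2nV/\delta$ vanishes on $\Sigma$. The form required by the theorem is $x_0y_0$ times the bihomogenisation of $Q\prod_{i>n}\partial P_i/\partial z_i$. \qed

\section{Hypersurfaces and special subvarieties}\label{sec:special}

The exceptional set in Proposition~\ref{hypersurface} is a hypersurface, while Theorem~\ref{uniform} asks for a special subvariety. The following proposition passes from one to the other with polynomial control of the degree. We keep the notation of section~\ref{sec:split}.

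\begin{proposition}\label{special}
Let $x\in S$ be a special point which is split at $\ell$. Suppose that a form of degree $\delta$, not identically zero on $S$, vanishes at all conjugates of $x$ over $E_x$. Then $x$ lies in a proper special subvariety whose conjugates over $E$ have total degree at most $(\delta\ell)^C$.
\end{proposition}

We cut down the hypersurface until the branch through $x$ is preserved by a Hecke correspondence, and then show that such a branch is linear.

\subsection{Invariant branches}

Let $\sigma$, $t$ and $f$ be as in Lemma~\ref{galois}. The Hecke correspondence attached to $t$ is defined over the reflex field and preserves $S$. For a closed subvariety $V\subset S$, let $V_t$ denote the union of $V$ and its image under this correspondence. If $V$ is equidimensional then so is $V_t$. Since degrees are volumes, Lemma~\ref{galois}(iii) gives
\begin{equation}\label{eq:degree}
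\deg V_t\leq\ell^C\deg V.
\end{equation}

\begin{lemma}\label{linear}
Let $V\subset S$ be an $E_x$-irreducible closed subvariety containing $x$. If $x$ is a smooth point of $V_t$, then the geometric component of $V$ through $x$ is special.
\end{lemma}

\begin{proof}
For $j\geq0$, let $\cV_j$ be the germ at $\tilde x$ of the set $\{z\in X^+\mid[z,t^j]\in V\}$. Both $V$ and $V_t$ are defined over $E_x$. So each point $\sigma^jx=[\tilde x,t^j]$ lies on $V$ and is smooth on $V_t$, and the two varieties coincide near it. If $[z,t^j]\in V$, then $[z,t^{j+1}]\in V_t$. Hence $\cV_j\subset\cV_{j+1}$. These germs are smooth of the same dimension, so they are all equal.

The class group of $\gT$ is finite, so $t^N\in\alpha K$ for some $N\geq1$ and $\alpha\in\gT(\bQ)$. Then $[z,t^N]=[\alpha^{-1}z,1]$, and therefore $\alpha\cV_0=\cV_N=\cV_0$. Let $V^+\subset X^+$ be the irreducible analytic component of the pre-image of $V$ which passes through $\tilde x$. We have shown that $\alpha V^+=V^+$.

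We claim that the image of $\alpha$ generates a dense subgroup of the compact torus $\Tad(\bR)$. Let $\chi$ be a character of $\Tad$ with $\chi(\alpha)=1$. Since $\alpha$ is rational, every Galois conjugate $\chi'$ of $\chi$ also satisfies $\chi'(\alpha)=1$. The $\ell$-adic valuation of $\chi'(\alpha)$ is $fN\langle\chi',\mu\rangle$, so all these pairings vanish. The Galois conjugates of $\mu$ generate the Mumford--Tate torus, so $\chi$ is trivial. This proves the claim.

As $V^+$ is closed, it is stable under $\Tad(\bR)$. This group contains the circle which acts by scalars in the Harish-Chandra coordinates centred at $\tilde x$. A smooth germ stable under this circle is the graph, over its tangent space, of a holomorphic map which commutes with the circle. Such a map is linear. Thus $V^+$ is the intersection of $X^+$ with a linear subspace.

By \cite{UY11} Theorem 1.2, an irreducible subvariety of $S$ is weakly special if a component of its pre-image in $X^+$ is algebraic. A weakly special subvariety which contains a special point is special (\cite{Moo}, part I, Theorem 4.3).
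\end{proof}

\begin{proof}[Proof of Proposition~\ref{special}]
The space of forms of degree $\delta$ vanishing at the conjugates of $x$ is defined over $E_x$. So $x$ lies on an $E_x$-irreducible subvariety $V\neq S$ of degree at most $C\delta$.

Suppose that $x$ is a singular point of $V_t$. A generic linear projection, defined over $E_x$, maps the closure of $V_t$ finitely and birationally onto a hypersurface. A generic partial derivative of the equation of this hypersurface vanishes on the singular locus of $V_t$, but not on any component of $V_t$. Hence $x$ lies on an $E_x$-irreducible subvariety of dimension $\dim V-1$ and degree at most $(\deg V_t)^2$. Replace $V$ by this subvariety.

After fewer than $n$ such steps, $x$ is a smooth point of $V_t$. By \eqref{eq:degree}, we then have $\deg V\leq(\delta\ell)^C$. We conclude by Lemma~\ref{linear} and the bound for $[E_x:E]$.
\end{proof}

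\subsection{Proof of Theorem~\ref{uniform}}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Suppose that $x\notin Y_0$, or that the inequality of Proposition~\ref{hypersurface} fails at $x$ with $H_\ell=C\log\ell$. Then the same is true of every conjugate of $x$ over $E_x$, and these conjugates are split at $\ell$. So $f_\ell$ vanishes at all of them, and Proposition~\ref{special} gives (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{grh}]
The splitting field of $R_x\otimes\bQ$ is a CM field of bounded degree, and its discriminant is at most $\Delta_x^C$ in absolute value. The integer $\Delta_x$ has at most $\log_2\Delta_x$ prime factors. By the effective Chebotarev theorem under the GRH \cite{LO}, some prime $\ell\leq C(\log3\Delta_x)^3$ splits completely in this field and does not divide $\Delta_x$. Theorem~\ref{uniform} gives the first assertion.

Suppose now that $x$ lies in no special subvariety of intermediate dimension. If the inequality fails, then alternative (b) of Theorem~\ref{uniform} says that $[E(x):E]\leq(\log3\Delta_x)^C$. On the other hand, the Galois bounds of \cite{UY15} and \cite{DO} Theorem 4.1, applied to the adjoint datum, give $[E(x):E]\geq c_1\Delta_x^{c_2}$ for some constants $c_1,c_2>0$. Hence $\Delta_x$ is bounded. By \cite{DO} Theorem 1.1 and Northcott's theorem, there are only finitely many such $x$.
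\end{proof}

\end{document}
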